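\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{An Exact Law Relating Overlapping Resonances to the Purity of
Superposition States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resistance of a strongly coupled spin to decoherence has been correlated
numerically with overlapping resonances. We prove an exact relation between
the two. The spin has noncommuting couplings, of strengths $\lambda$ and
$\mu$, to a thermal environment with any number of modes, and
$\lambda\to\infty$ with $\mu^2/\lambda^{1/2}$ fixed. Half of the line shape of
a bare state then consists of resonances of width $\Gamma$ and spacing
$\Delta$, and the other half is smooth. Let ${\cal A}$ be the area under its
valleys, which equals the average of $\tanh(\pi\Gamma/2\Delta)$. At every
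fixed time before the first recurrence of the environment, (a) the maximum
purity tends to $(1+{\cal A}^2)/2$, and (b) the range of purity accessible
through the phase of the superposition is proportional to ${\cal A}^2$. As the
resonances separate, the maximum purity falls from $1$ to $5/8$. The scale
$\mu\sim\lambda^{1/4}$ is thus the threshold at which pointer states lose
their stability.
\end{abstract}
\maketitle

\section{Introduction}

Coherent control and quantum information processing both rest on
superposition states, and both are limited by the decoherence that an
environment induces in them \cite{shapiro,schlosshauer}. Dynamical decoupling
can slow this loss \cite{viola}, and an exact symmetry can remove it on a
decoherence free subspace (DFS) \cite{lidar}. When neither is available one
may still search for the initial states that remain purest \cite{sieve}. The
question is then which property of the Hamiltonian decides how pure they can
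remain.

Biswas, Shapiro and Brumer \cite{bsb} proposed that at strong coupling the
answer lies in overlapping resonances. For a spin coupled to one thermal
oscillator they found numerically that (a) the maximum purity and (b) the
range of purity accessible through the phase of the superposition both follow
a measure of resonance overlap. The overlap peaked where the interaction has
DFS symmetry. These findings were correlations between computed curves, and no
relation between the quantities was derived.

Other work has approached the problem from several sides. Merkli and Song
\cite{song} treated overlapping resonances rigorously, for small coupling.
Preferred states at intermediate coupling have been found numerically
\cite{wang}, and the stability of a DFS is known perturbatively \cite{bacon}.
Noncommuting couplings have been studied by renormalization and effective
Hamiltonian methods \cite{novais,segal}. The closest rigorous results are due
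to Marcantoni and Merkli \cite{mm1,mm2}. They proved that a single coupling of
diverging strength performs a projective measurement, and they allowed a
second, noncommuting coupling to another reservoir whose strength is held
fixed in that limit. For a spin, the pointer states are then perfectly stable.

In this paper we solve a limit in which two noncommuting couplings diverge
together and the pointer states are only partly stable. The limit covers the
peak around the DFS plane for the Hamiltonians of Ref.~\cite{bsb}, extended to
any number of modes. We compute both the line shape of a bare state and the
reduced dynamics, and prove that the first determines the second:
\begin{equation}
S_{\max}\to\frac{1+{\cal A}^2}{2}\;,\qquad
{\cal A}=\int w(E)\tanh\frac{\pi\Gamma(E)}{2\Delta(E)}\,dE\;.
\end{equation}
Here $w$ is the envelope of the line shape, and $\Gamma$ and $\Delta$ are the
width and spacing of its resonances. Findings (a) and (b) thereby become exact
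laws, and the stability threshold of the pointer states is located.

Several ingredients are known. We use a reaction coordinate \cite{garg}, the
Landau--Zener and Sauter solution of a level crossing \cite{zener}, and a form
of Kato's adiabatic argument \cite{kato}. Passage through a crossing has been
analyzed rigorously for molecules \cite{hagedorn} and applied to the Rabi
model \cite{larson}. The resonances are of the kind that Slonczewski found on
an upper adiabatic surface \cite{slon}; see Ref.~\cite{fujiie} for rigorous
widths near a weakly coupled crossing. Their widths obey the
Moldauer--Simonius relation \cite{moldauer}. To our knowledge, the scaling
limit, the reduced dynamics in it, and its relation to the line shape are new.

Section II defines the Hamiltonians and the limit. Section III reduces the
dynamics to a one-dimensional problem. In Sec.~IV we solve that problem and
obtain the relation between resonances and purity. Section V summarizes the
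results and their limits.

\section{The Class of Hamiltonians}

With $\hbar=1$, we consider
\begin{equation}
H=H_B+\frac{\omega_0}{2}S_z+g_r(S_+a+S_-a^\dag)+g_{nr}(S_+a^\dag+S_-a)
+g_{ph}S_z(a+a^\dag)\;,\label{ham}
\end{equation}
where $S_{x,y,z}$ are Pauli matrices in the basis $|\pm\rangle$,
$S_\pm=(S_x\pm iS_y)/2$, and
\begin{equation}
H_B=\sum_k\omega_ka_k^\dag a_k\;,\qquad a=\sum_kf_ka_k\;,\qquad
\sum_kf_k^2=1\;.
\end{equation}
The $f_k$ are real and $0<\omega_k\le\omega_{\max}$. The sums may be finite or
infinite, or may be integrals. A single mode gives the model of
Ref.~\cite{bsb}.

The environment is thermal, with occupations $n_k\ge0$. It will enter the
results through
\begin{equation}
\bar\omega=\sum_kf_k^2\omega_k\;,\quad
\Sigma^2=\sum_kf_k^2(n_k+\tfrac12)<\infty\;,\quad
F(t)=\sum_kf_k^2\,\frac{1-\cos\omega_kt}{\omega_k}\;.
\end{equation}
The recurrence time $t_*$ is the first positive zero of $F$. It equals
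$2\pi/\omega$ for one oscillator. It is infinite for a continuum, and also
whenever two coupled modes have incommensurate frequencies.

Let $x=(a+a^\dag)/\sqrt2$ and $p=-i(a-a^\dag)/\sqrt2$. Then Eq.~(\ref{ham})
reads
\begin{equation}
H=H_B+H_S+\lambda\sigma_3x+\mu\sigma_1p\;,\label{ham2}
\end{equation}
with $H_S=\omega_0S_z/2$ and
\begin{equation}
\lambda\sin\vartheta=\frac{g_r+g_{nr}}{\sqrt2}\;,\qquad
\lambda\cos\vartheta=\sqrt2\,g_{ph}\;,\qquad
\mu=\frac{|g_r-g_{nr}|}{\sqrt2}\;.
\end{equation}
Here $\sigma_3=S_z\cos\vartheta+S_x\sin\vartheta$, $\sigma_1=\pm S_y$, and
$\sigma_2=i\sigma_1\sigma_3$. We work in the eigenbasis
$|\!\up\rangle,|\!\dn\rangle$ of $\sigma_3$ in which these are the standard
Pauli matrices. The DFS plane of Ref.~\cite{bsb} is $\mu=0$.

The limit to be studied is
\begin{equation}
\lambda\to\infty\;,\qquad
\kappa=\frac{\mu^2}{(\lambda\bar\omega^3)^{1/2}}\quad\mbox{fixed}\;,
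\label{limit}
\end{equation}
with $\omega_0$, $\vartheta$ and the environment held fixed. Nothing below
changes if $\kappa$ merely converges to a finite value, which may be zero. We
choose units with $\bar\omega=1$ and write
\begin{equation}
h=\lambda^{-1/2}\;,\qquad t=h\tau\;,
\end{equation}
so that $\mu=(\kappa/h)^{1/2}$. The symbol $o(1)$ refers to $h\to0$, and $C$
denotes constants independent of $h$.

\section{Decoherence of a Spin Superposition}

The spin is prepared, independently of the environment, in the state
$c_+|+\rangle+c_-|-\rangle=c_\up|\!\up\rangle+c_\dn|\!\dn\rangle$. Its purity
is $S={\rm Tr}\rho_s^2$. As in Ref.~\cite{bsb}, $S_{\max}$ is the maximum of
$S$ over $c_\pm$ at a given time. The quantity $S_{\rm diff}$ is the range of
$S$ when $|c_\pm|$ keep their optimal values and the relative phase is varied.

The evolution has two stages. For times of order $h$ the coordinate $x$ can
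pass repeatedly through zero, where the spin may flip. Afterwards $|x|$ is
large and the spin is locked.

\subsection{Early times}

We represent the thermal state as the vacuum of a doubled set of modes
\cite{araki}, replacing $a_k$ by $\sqrt{n_k+1}\,b_k+\sqrt{n_k}\,c_k^\dag$ and
$H_B$ by $\sum_k\omega_k(b_k^\dag b_k-c_k^\dag c_k)$. This leaves $\rho_s(t)$
unchanged. By a field we mean a Hermitian linear combination of the new
creation and annihilation operators.

The field $P=i[H_B,x]$ satisfies $[x,P]=i$ and $[p,P]=0$. The pair $x,P$
involves at most two collective modes. A linear canonical transformation of
those modes therefore factors the environment space as
$L^2(\mathbb R)\otimes{\cal F}'$, with $x$ and $P$ acting on the first factor
and ${\cal F}'$ a Fock space.

The limits asserted below are continuous in the initial vector, uniformly in
$h$, because the evolution is unitary. We may thus replace the vacuum by a
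normalized approximant $\phi(P)$ that is smooth and of compact support. We take
its values in a finite dimensional space of vectors of ${\cal F}'$ with a
bounded number of quanta, whose norm we denote by $|\cdot|$. The distribution
of $x$ is
\begin{equation}
w(x)=|\hat\phi(x)|^2\;,\qquad
\hat\phi(x)=(2\pi)^{-1/2}\int e^{ixP}\phi(P)\,dP\;.
\end{equation}
When the approximation is removed, $w$ converges in $L^1$ to the centered
Gaussian of variance $\Sigma^2$.

Set $\xi=hP$, so that $x=ih\partial_\xi$. Then $H=\lambda K+W$, where
\begin{equation}
K=\tfrac12\xi^2+\sigma_3x+\sqrt{\kappa h}\,\xi\sigma_1\;,\qquad
W=H_S+\mu\sigma_1Z_1+cx^2+xZ_2+H'\;.\label{K}
\end{equation}
Here $c$ is a constant, $Z_{1,2}$ are fields on ${\cal F}'$, and $H'$ is a
quadratic operator on ${\cal F}'$, all independent of $h$. This form of $W$
holds because $Z_1=p-P$ commutes with $x$ and $P$, while $H_B-P^2/2$ commutes
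with $x$ and so does not contain $P$.

In the variable $\xi$, $K$ is a Dirac operator with unit propagation speed. It
is essentially self-adjoint on smooth functions of compact support, and its
evolution preserves that class \cite{chernoff}. Write
\begin{equation}
\psi(\tau)=\binom{u(\tau)}{v(\tau)}=e^{-i\tau K/h}\psi_0\;,\qquad
\psi_0(\xi)=\binom{c_\up}{c_\dn}h^{-1/2}\phi(\xi/h)\;.
\end{equation}
The component $u$ moves to the left, $v$ moves to the right, and $\psi(\tau)$
is supported in $|\xi|\le\tau+Ch$.

The norms $\|K\psi\|$ and $\|K^2\psi\|$ are conserved and are bounded
independently of $h$. For bounded $\tau$, the operator $\sigma_3x$ differs
from $K$ on the support of $\psi$ by a bounded matrix with bounded derivative.
Hence $\|x\psi\|$ and $\|x^2\psi\|$ are bounded, and
$\|W\psi(\tau)\|=O(1+\mu)$. By Duhamel's formula, the error of an approximate
solution is at most the time integral of the norm of its residual. Thus
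\begin{equation}
\|e^{-ih\tau H}\psi_0-\psi(\tau)\|=O(h^{1/2})\;,\label{early}
\end{equation}
uniformly for bounded $\tau$.

\subsection{Later times}

A packet that leaves without delay has $\xi=-\sigma_3\tau$. We measure the
departure from this by
\begin{equation}
d(\tau)=\tau^{-1}\|(\tau+\sigma_3\xi)\psi(\tau)\|\;.
\end{equation}
Fix $0<t_f<t_*$. We now show that, for any matching time $t_1=h\tau_1$ with
$\tau_1\ge1$,
\begin{equation}
\big\|\rho_s(t_f)-{\rm diag}\big(\|u(\tau_1)\|^2,\|v(\tau_1)\|^2\big)\big\|
\le C\,[d(\tau_1)+\tau_1^{-2}]+o(1)\;.\label{late}
\end{equation}
In this subsection $C$ is independent of $\tau_1$. The constants $C'$ and the
terms $o(1)$ are uniform for bounded $\tau_1$.

Consider first the component $u(\tau_1)$. Let $H_\up=H_B+\lambda x$,
$K_\up=\xi^2/2+x$ and $U=e^{i\tau_1K_\up/h}u(\tau_1)$. The argument leading to
Eq.~(\ref{early}) gives $u(\tau_1)=e^{-it_1H_\up}U+o(1)$. Since $K_\up$
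translates $\xi$ at unit speed, $U$ is supported in $|\xi|\le2\tau_1+Ch$. Also
$\|K_\up U\|\le\|K\psi_0\|+o(1)$. Therefore
\begin{equation}
\|\xi U\|\le\tau_1d(\tau_1)\;,\qquad
\|xU\|\le\tau_1^2d(\tau_1)+C+o(1)\;.\label{moments}
\end{equation}

In the interaction picture of $H_\up$ we must evolve $(U,0)$ from $t_1$ to
$t_f$. Up to a constant, the generator is
\begin{equation}
\begin{pmatrix}0&B^\dag\\ B&\Lambda\end{pmatrix},\qquad
\begin{aligned}
B&=e_1+\mu\,[p^0(t)-\lambda G(t)]\;,\\
\Lambda&=e_2+2\lambda\,[\lambda F(t)-x^0(t)]\;.
\end{aligned}\label{gen}
\end{equation}
Here $x^0,p^0$ evolve under $H_B$, the bounded numbers $e_{1,2}$ come from
$H_S$, and $G=\sum_kf_k^2\sin(\omega_kt)/\omega_k$. We have $|G|\le t$,
$|\dot G|\le1$ and $|\dot F|\le t$. Since $F=t^2/2+O(t^4)$ and $t_f<t_*$,
there is a $c_0>0$ with $\lambda F\ge c_0\tau^2$ on $[0,t_f]$.

To control the fields, introduce the number operator
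${\cal N}={\cal N}_1+{\cal N}'$, where ${\cal N}'$ counts the quanta in
${\cal F}'$ and
\begin{equation}
(x/\tau_1^2)^2+(\xi/\tau_1)^2=(h/\tau_1^3)(2{\cal N}_1+1)\;.
\end{equation}
Let $n=\lceil\delta^2\tau_1^3/h\rceil$, with $\delta$ to be chosen, and let
$\Pi$ project onto ${\cal N}\le4n$. For small $h$,
\begin{equation}
\|x\Pi\|\le C\delta\tau_1^2\;,\qquad \|P\Pi\|\le C\delta\tau_1/h\;,\qquad
\|Z\Pi\|\le C\delta\tau_1^{3/2}h^{-1/2}
\end{equation}
for any normalized field $Z$ on ${\cal F}'$. All three are at most
$C\delta\tau_1/h$, and so are the norms of $\dot x^0\Pi$, $p^0\Pi$ and
$\dot p^0\Pi$. Integrating $\dot x^0$ gives, for $\tau\ge\tau_1$,
\begin{equation}
\|x^0(t)\Pi\|\le C\delta\,\tau_1\tau\le\lambda F(t)/4\;.\label{gap}
\end{equation}
The last inequality fixes $\delta$, independently of $\tau_1$ and $h$.
Markov's inequality and Eq.~(\ref{moments}) now show that the part of $U$ with
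${\cal N}>n$ has norm at most $C[d(\tau_1)+\tau_1^{-2}]+o(1)$. We discard this
part, which accounts for the right side of Eq.~(\ref{late}).

From here on $B$ and $\Lambda$ denote their compressions to the range of
$\Pi$. Taking the commutator with ${\cal N}$ only changes the sign of the
annihilation part of a field, which does not affect these norm bounds. Hence
\begin{equation}
\begin{aligned}
\|B\|&\le C'h^{-3/2}\tau\;,&\quad \|\dot B\|&\le C'h^{-5/2}\;,&\quad
\|[{\cal N},B]\|&\le C'h^{-3/2}\;,\\
\|\Lambda^{-1}\|&\le C'h^2\tau^{-2}\;,&\|\dot\Lambda\|&\le C'h^{-3}\tau\;,&
\|[{\cal N},\Lambda]\|&\le C'h^{-2}\tau\;,
\end{aligned}
\end{equation}
where dots denote derivatives in $t$. For $Y=-\Lambda^{-1}B$ and the Hermitian
operator $H_e=B^\dag Y$, the product rule gives
\begin{equation}
\|Y\|\le\frac{C'h^{1/2}}{\tau}\;,\quad
\|\dot Y\|\le\frac{C'}{h^{1/2}\tau^2}\;,\quad
\|H_e\|\le\frac{C'}{h}\;,\quad
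\|[{\cal N},H_e]\|\le\frac{C'}{h\tau}\;.\label{Ybounds}
\end{equation}

Let $\varphi$ solve $i\dot\varphi=H_e\varphi$, starting at $t_1$ from the
retained part of $U$. Let $\chi=\chi({\cal N}/n)$, where the function $\chi$
is smooth, equals one on $[0,1]$ and vanishes outside $(-1,2)$. Writing this
function as a Fourier integral gives
$\|[\chi,H_e]\|\le C\|[{\cal N},H_e]\|/n\le C'/\tau$.

Our approximate solution is $(\chi\varphi,Y\chi\varphi)$. Because
$B+\Lambda Y=0$, its residual in the compressed equation is
\begin{equation}
\binom{[\chi,H_e]\varphi}
{(i\dot Y+YH_e)\chi\varphi+Y[\chi,H_e]\varphi}\;.
\end{equation}
This has norm at most $C'h^{-1/2}/\tau$. With $dt=h\,d\tau$ and
$\tau\le t_f/h$, its integral is $O(h^{1/2}\ln h^{-1})$.

It remains to undo the compression. The full generator (\ref{gen}) differs
from the compressed one only through the component with ${\cal N}=4n$. The
vectors $\chi\varphi$ and $B\chi\varphi$ have ${\cal N}\le2n+1$. By
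Eq.~(\ref{gap}), $\Lambda$ is a number times $1-X$, where $\|X\|\le1/2$ and
$X$ changes ${\cal N}$ by one. In the Neumann series for $\Lambda^{-1}$, only
terms of order $2n-1$ or higher can reach ${\cal N}=4n$. The additional
residual is thus at most $2^{-2n}$ times a power of $1/h$, and is negligible.

The exact solution is therefore $(\chi\varphi,0)+o(1)$, so the spin remains
up. By Eq.~(\ref{gap}), its coordinate at $t_f$ is $-\lambda F(t_f)$, of order
$h^{-2}$, with a spread $O(h^{-1})$. Chebyshev's inequality places this packet
in $x<0$, up to $o(1)$.

Conjugating with $\sigma_2$ and reversing the sign of all fields preserves the
form of Eq.~(\ref{ham2}). The same argument therefore shows that $v(\tau_1)$
remains down and ends in $x>0$. The two environment states are asymptotically
orthogonal, which proves Eq.~(\ref{late}).

\section{Overlapping Resonances and System Purity}

\subsection{Widths and spacings of the resonances}

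Ref.~\cite{bsb} displays resonances by plotting the weights of a bare state on
the exact eigenstates $|\gamma\rangle$. We average these weights over the
thermal levels $|n\rangle$ of the environment, with probabilities $p_n$, and
view them at a resolution $\eta h$ in the scaled energy $E$:
\begin{equation}
I_\eta(E)=\sum_{n,\gamma}p_n|\langle\gamma|\!\up,n\rangle|^2\,
\frac{\eta h/\pi}{[(E_\gamma-E_n)/\lambda-E]^2+(\eta h)^2}\;.\label{shape}
\end{equation}
In the doubled representation this equals
$(\eta h/\pi)\|(H/\lambda-E-i\eta h)^{-1}\psi_0\|^2$ with $c_\up=1$, a form
that also defines it for infinitely many modes.

Define the time average
$\av{X}=2\eta\int_0^\infty e^{-2\eta\tau}X(\tau)\,d\tau$, and let
${\cal G}(z)=(K-z)^{-1}\psi_0$. For a bounded operator $O$, Plancherel's
theorem gives
\begin{equation}
\av{\|O\psi\|^2}=\frac{\eta h}{\pi}\int\|O\,{\cal G}(E+i\eta h)\|^2\,dE\;.
\label{planch}
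\end{equation}
Apply the same theorem to the difference of the two evolutions in
Eq.~(\ref{early}). It shows that replacing $H/\lambda$ by $K$ changes $I_\eta$
by $o(1)$ in $L^1$. Both the line shape and the dynamics are thus determined
by ${\cal G}$.

Fix $E\ne0$ and $\eta>0$, and put $z=E+h\zeta$, with $\zeta=\epsilon+i\eta$
and $\epsilon$ real and bounded. Outside the support of $\psi_0$, the function
${\cal G}$ solves
\begin{equation}
\frac{d}{d\xi}\binom uv=
\Big[-i\Big(\frac kh+\zeta\Big)\sigma_3-\sqrt{\frac\kappa h}\,\xi\sigma_2\Big]
\binom uv\;,\qquad k=E-\frac{\xi^2}{2}\;.\label{ode}
\end{equation}
This equation implies $(|v|^2-|u|^2)'=-2\eta(|u|^2+|v|^2)$. A solution that is
square integrable at $+\infty$ therefore obeys
\begin{equation}
|v(\xi)|^2-|u(\xi)|^2=2\eta\int_\xi^\infty(|u|^2+|v|^2)\,d\xi'>0\;.
\label{flux}
\end{equation}
By Weyl's theory there is exactly one such solution, up to a factor. We need
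its reflection coefficient $r=u(0)/v(0)$. For $E>0$ the function $k$ vanishes
at $\xi_*=\sqrt{2E}$, and we treat the neighborhood of this point separately.

Consider first a bounded interval of $\xi\ge0$ on which
$|\xi-\xi_*|\ge Mh^{1/2}$, with $M$ large. Write the solution as
$e^{m\sigma_1}$ times a new unknown, where $\tanh2m=\sqrt{\kappa h}\,\xi/k$.
The matrix in Eq.~(\ref{ode}) becomes
\begin{equation}
-i(\tilde k/h+\zeta)\sigma_3+O(|m|+|m'|)\;,\qquad
\tilde k={\rm sgn}(k)\sqrt{k^2-\kappa h\xi^2}\;.
\end{equation}
We have $|m|\le Ch^{1/2}/|\xi-\xi_*|$ and $|m'|\le Ch^{1/2}/|\xi-\xi_*|^2$. By
Gronwall's inequality, the transfer matrix from $\xi_1$ to $\xi_2$ is
\begin{equation}
\exp\{-i[\beta_{12}+\zeta(\xi_2-\xi_1)]\sigma_3\}+O(1/M)+o(1)\;,\label{outer}
\end{equation}
with $\beta_{12}$ real and independent of $\zeta$. At a fixed distance from
$\xi_*$ the term $O(1/M)$ is absent.

For $\xi_*<\xi_1<\xi_2$, Eqs.~(\ref{flux}) and (\ref{outer}) give
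$|u/v|\le e^{-2\eta(\xi_2-\xi_1)}+o(1)$ at $\xi_1$. Since $\xi_2$ is
arbitrary, $u/v\to0$ at every fixed $\xi>\xi_*$.

Near $\xi_*$ put $\xi=\xi_*+h^{1/2}y$. On $|y|\le M$, Eq.~(\ref{ode})
converges uniformly to the system
\begin{equation}
\partial_yu=i\xi_*yu+i\sqrt\kappa\,\xi_*v\;,\qquad
\partial_yv=-i\xi_*yv-i\sqrt\kappa\,\xi_*u\;,
\end{equation}
which conserves $|v|^2-|u|^2$. For $\kappa>0$ one solution is $v=D_\nu(Z)$,
$u\propto D_{\nu-1}(Z)$, where $D_\nu$ is the parabolic cylinder function,
$Z=\sqrt{2\xi_*}\,e^{i\pi/4}y$ and $\nu=i\kappa\xi_*/2$. A second solution is
$(\bar v,\bar u)$. On the rays $\arg Z=\pi/4$ and $\arg Z=-3\pi/4$ one has
$D_\nu(Z)=Z^\nu e^{-Z^2/4}+O(|Z|^{-1})$, and $D_{\nu-1}\to0$ on the first of
them \cite{ww}. Both solutions are therefore bounded. The first has
$u(+\infty)=0$ and
\begin{equation}
\frac{|v(+\infty)|^2}{|v(-\infty)|^2}=q\;,\qquad
\frac{|u(-\infty)|^2}{|v(-\infty)|^2}=1-q\;,\qquad
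q(E)=e^{-\pi\kappa\sqrt{2E}}\;.
\end{equation}
These relations hold trivially for $\kappa=0$.

We multiply the transfer matrices of the three regions, and let $h\to0$ and
then $M\to\infty$. The result is
\begin{equation}
r=\sqrt{1-q}\;e^{i\beta}e^{2i\xi_*\zeta}+o(1)\;,\qquad
\Big|\frac{v(\xi)}{v(0)}\Big|^2=q\,e^{-2\eta\xi}+o(1)\quad(\xi>\xi_*)\;,
\label{r}
\end{equation}
where the real phase $\beta$ depends on $E$ and $h$ but not on $\zeta$. For
$E<0$, Eq.~(\ref{outer}) applies on all of $\xi\ge0$, and Eq.~(\ref{r}) holds
with $q=1$ and $\xi_*=0$. In both cases
\begin{equation}
|r|^2\to R=(1-q)\,e^{-4\eta\xi_*}<1\;.
\end{equation}
The operator $K$ is invariant under $\psi(\xi)\mapsto\sigma_2\psi(-\xi)$. The
solution that is square integrable at $-\infty$ therefore has $v(0)/u(0)=-r$.

Continue the right and left parts of ${\cal G}$ to $\xi=0$ as solutions of
Eq.~(\ref{ode}), and call their values $(u_\pm,v_\pm)$, in units of
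$i\sqrt{2\pi/h}$. On the support of $\psi_0$, which has length $O(h)$, the
transfer matrix is $e^{-iE\xi\sigma_3/h}+O(h)$. Variation of constants gives,
up to $o(1)$,
\begin{equation}
u_--u_+=\alpha_\up\equiv c_\up\hat\phi(E)\;,\qquad
v_+-v_-=\alpha_\dn\equiv c_\dn\hat\phi(-E)\;.
\end{equation}
Since $u_+=rv_+$ and $v_-=-ru_-$, it follows that
\begin{equation}
u_-=\frac{\alpha_\up+r\alpha_\dn}{1+r^2}+o(1)\;,\qquad
v_+=\frac{\alpha_\dn-r\alpha_\up}{1+r^2}+o(1)\;.\label{amp}
\end{equation}
By Eq.~(\ref{flux}),
$(\eta h/\pi)\|{\cal G}\|^2=(1-|r|^2)(|u_-|^2+|v_+|^2)+o(1)$. Let $\Theta(E)$
be the phase of $-r^2$ at $\zeta=i\eta$. For $c_\up=1$ we obtain, at each
$E\ne0$,
\begin{equation}
\frac{\eta h}{\pi}\|{\cal G}(E+i\eta h)\|^2=I^0(E)+o(1)\;,\qquad
I^0=w\,\frac{1-R^2}{1+R^2-2R\cos\Theta}\;.\label{comb}
\end{equation}

To integrate such expressions over energy we use the identity
\begin{equation}
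\int g(E)\,dE=\int dE\,\frac1L\int_0^Lg(E+h\epsilon)\,d\epsilon\;,\qquad
g\ge0\;.\label{window}
\end{equation}
Where $R>0$, Eq.~(\ref{r}) shows that the phase of $r$ is asymptotically
linear in $\epsilon$. Apply Fatou's lemma as $h\to0$, and again as
$L\to\infty$. The lower limit of an energy integral is then at least the
integral of the average over the phase of $r$.

In particular $\liminf\int I^0dE\ge1$. The left side of Eq.~(\ref{comb}) is
nonnegative and has unit integral. Also $I^0\le Cw$, because $\sup_ER<1$. The
positive part of $I^0$ minus the left side thus tends to zero in $L^1$ by
dominated convergence, and these facts together give
\begin{equation}
\int|I_\eta(E)-I^0(E)|\,dE\to0\;.\label{L1}
\end{equation}

For $R>0$, Poisson summation displays $I^0$ as a row of Lorentzians,
\begin{equation}
I^0=w\sum_{j=-\infty}^\infty\frac{2\ln(1/R)}{(\Theta-2\pi j)^2+\ln^2R}\;.
\end{equation}
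By Eq.~(\ref{r}), $\Theta$ advances by $4\xi_*\epsilon$ when $E$ advances by
$h\epsilon$. After the resolution is subtracted from the full width, the
spacing and width of the resonances in unscaled energy are
\begin{equation}
\Delta=\frac\pi2\sqrt{\frac{\lambda\bar\omega}{2E}}\;,\qquad
\frac{\Gamma}{\Delta}=\frac1\pi\ln\frac{1}{1-q}\;.\label{width}
\end{equation}
Where $q=1$, as for $E<0$, the line is smooth and we set
$\Gamma/\Delta=\infty$.

Midway between two resonances, $I^0=w(1-R)/(1+R)$. This valley height is small
for isolated resonances and reaches $w$ when they merge. We define the overlap
as the area under the valleys in the limit $\eta\to0$:
\begin{equation}
{\cal A}=\int w\,\frac{q}{2-q}\,dE
=\int w\tanh\frac{\pi\Gamma}{2\Delta}\,dE\;.\label{A}
\end{equation}

\subsection{Populations and ${\rm Tr}\,\rho_s^2$}

We next evaluate the quantities in Eq.~(\ref{late}). For $\xi<-\xi_*$,
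Eqs.~(\ref{r}) and (\ref{amp}) give for the upper component of ${\cal G}$
\begin{equation}
\frac{\eta h}{\pi}|{\cal G}_\up(\xi)|^2=2\eta\,e^{-2\eta|\xi|}\,q\,
\frac{|\alpha_\up+r\alpha_\dn|^2}{|1+r^2|^2}+o(1)\;.
\end{equation}
The cross term is odd in $r$ and vanishes when averaged over the phase of $r$.
The average of the last fraction is
$(|\alpha_\up|^2+R|\alpha_\dn|^2)/(1-R^2)$. As $\eta\to0$ we have $R\to1-q$,
and $\int_{\xi_*}^\infty(2\eta\xi)^j\,2\eta e^{-2\eta\xi}d\xi\to1$ for
$j=0,1$. Equations (\ref{planch}) and (\ref{window}) and Fatou's lemma then
yield, for $j=0,1$,
\begin{equation}
\liminf_{\eta\to0}\,\liminf_{h\to0}\,
\Big\langle\!\!\Big\langle\int_{\xi<0}(2\eta|\xi|)^j|u(\xi,\tau)|^2d\xi
\Big\rangle\!\!\Big\rangle\ \ge\
p_\up\equiv\int\frac{|\alpha_\up|^2+(1-q)|\alpha_\dn|^2}{2-q}\,dE\;.
\label{fatou}
\end{equation}
The same holds for $v$ on $\xi>0$, with the arrows interchanged. In the rest
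of this subsection, limits are taken in the order shown.

Since $p_\up+p_\dn=1$, the two inequalities with $j=0$ force
\begin{equation}
\av{\|u\|^2}\to p_\up\;,\qquad\av{\|v\|^2}\to p_\dn\;.\label{pop}
\end{equation}

The inequalities with $j=1$ control $d$. Let
\begin{equation}
Q(\tau)=\int_{\xi<0}|\xi|\,|u|^2d\xi+\int_{\xi>0}\xi\,|v|^2d\xi\;.
\end{equation}
The support of $\psi$ gives $Q\le\tau+Ch$, and $2\eta\av{\tau}=1$. Equation
(\ref{fatou}) therefore implies $\eta\av{\tau-Q}\to0$. On the same support
$-Ch\le\tau+\sigma_3\xi\le2\tau+Ch$, and the mean of $\tau+\sigma_3\xi$ is at
most $2(\tau-Q)+Ch$. Hence, for $\tau\ge1$,
\begin{equation}
d(\tau)^2\le4\,\frac{\tau-Q}{\tau}+O(h)\;.
\end{equation}
For any $\varepsilon>0$, the times $\tau\ge\varepsilon/\eta$ thus contribute
nothing to the limit of $\av{d^2}$. The earlier times have weight at most
$2\varepsilon$. It follows that $\av{\min(1,d+\tau^{-2})}\to0$.

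Now average Eq.~(\ref{late}) over $\tau_1$. Its left side is bounded, so the
small weights of $\tau_1<1$ and of very large $\tau_1$ can be neglected. The
matrix $\rho_s(t_f)$ does not depend on $\eta$. With Eq.~(\ref{pop}) we
conclude that $\rho_s(t_f)\to{\rm diag}(p_\up,p_\dn)$ as $h\to0$. Finally we
remove the approximation to the thermal state. Then $w$ is even, and
$p_\up-p_\dn={\cal A}(|c_\up|^2-|c_\dn|^2)$.

\subsection{Exact results}

We have proved the following. In the limit (\ref{limit}), for any of the
environments of Sec.~II and every fixed $0<t<t_*$,
\begin{equation}
\rho_s(t)\to\tfrac12\big[1+{\cal A}\,(|c_\up|^2-|c_\dn|^2)\,\sigma_3\big]\;.
\label{main}
\end{equation}
Here ${\cal A}$ is the area (\ref{A}) under the valleys of the line shape
(\ref{shape}). Explicitly,
\begin{equation}
{\cal A}=\frac12+\frac{1}{\sqrt{2\pi}\,\Sigma}\int_0^\infty
\frac{e^{-E^2/2\Sigma^2}}{2e^{\pi\kappa\sqrt{2E}}-1}\,dE\;.\label{explicit}
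\end{equation}

The reduced dynamics is linear, so the convergence is uniform in the initial
spin state. The optimal states tend to $|\!\up\rangle$ and $|\!\dn\rangle$,
which are superpositions of $|+\rangle$ and $|-\rangle$ unless
$\sin\vartheta=0$. Shifting the relative phase of $c_\pm$ in either of them by
$\theta$ gives
$|c_\up|^2-|c_\dn|^2=\pm(\cos^2\vartheta+\sin^2\vartheta\cos\theta)$.
Therefore
\begin{align}
S_{\max}&\to\tfrac12(1+{\cal A}^2)\;,\label{smax}\\
S_{\rm diff}&\to\tfrac12{\cal A}^2\big[1-\max(0,\cos2\vartheta)^2\big]\;.
\label{sdiff}
\end{align}
These are exact forms of findings (a) and (b) of Ref.~\cite{bsb}. The last
bracket equals one whenever $|g_r+g_{nr}|\ge2|g_{ph}|$.

The result has a simple interpretation. Half of the thermal distribution
starts on the lower adiabatic surface and moves away from $x=0$, keeping its
spin. The other half oscillates on the upper surface and forms the resonances.
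At each crossing it escapes with probability $q$, and otherwise stays and
reverses its spin. Its final polarization is
$q\sum_j(q-1)^j=\tanh(\pi\Gamma/2\Delta)$. Broad, overlapping resonances decay
before the spin has had a chance to reverse.

Equation (\ref{explicit}) also describes the peak at the DFS plane. The
overlap depends only on $\kappa\sqrt\Sigma$, and decreases strictly from $1$
at $\kappa=0$ to $1/2$ as $\kappa\to\infty$. The plane therefore has the
largest possible overlap, and $S_{\max}$ falls from $1$ toward $5/8$ away from
it. At $\kappa=0$, Eq.~(\ref{main}) is the projective measurement of
Ref.~\cite{mm1}. For small $\kappa$ the limiting purity obeys
\begin{equation}
1-S_{\max}=2\pi\kappa\int_0^\infty\sqrt{2E}\,w(E)\,dE+O(\kappa^2)\;.
\end{equation}
Among couplings with bounded $\kappa$, some state remains asymptotically pure
if and only if $\kappa\to0$. The width of the peak is thus
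\begin{equation}
|g_r-g_{nr}|\sim\lambda^{1/4}\,\bar\omega^{3/4}\,\Sigma^{-1/4}\;.
\end{equation}
The symmetry breaking that can be tolerated grows without bound with the
coupling, but it shrinks as a fraction of the coupling.

Ref.~\cite{bsb} anticipated that a larger environment would make overlapping
resonances more effective. In the present limit the overlap depends on the
environment only through $\bar\omega$ and $\Sigma$. When these are fixed,
additional modes leave it unchanged. They can, however, remove the recurrence,
so that Eq.~(\ref{main}) holds at every fixed $t>0$.

\section{Summary}

For a spin with two noncommuting strong couplings to a thermal environment, we
have derived the line shape of a bare state and the reduced dynamics. A single
number read from the line shape, the area under its valleys, determines the
maximum purity and, with the coupling angle, the range of phase control. The
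relation holds for any number of modes and any temperature. It places the loss
of pointer state stability at $\mu\sim\lambda^{1/4}$.

The overlap ${\cal A}$ differs from the sum $A_{+-}$ computed in
Ref.~\cite{bsb}, about which we make no claim. Our results are asymptotic, and
we have not obtained a rate of convergence. They do not cover times beyond the
first recurrence, or limits in which $\kappa$ diverges together with
$\lambda$, such as that of a fixed nonzero ratio $\mu/\lambda$.

\end{document}
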